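\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ii{\mathrm i}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\vep{\varepsilon}
\def\1{{\bf 1}}
\newcommand{\noi}{\noindent}
\newcommand{\var}{\operatorname{var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Optimal estimation of long memory\\ in random-coefficient AR(1) panel model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the memory parameter of the random-coefficient AR(1) model can be estimated from $N$ independent series of length $n$. The parameter is the exponent $\beta$ of the mixing density at the unit root, where the density has an expansion with remainder of order $\nu>0$. For centered series, a single observation per series yields the rate $N^{-\nu/(\beta+2\nu)}$, which could not be improved by observing the autoregressive coefficients themselves. When each series has an unknown mean, this rate is attainable if and only if $n$ is at least of order $n_*=N^{1/(\beta+2\nu)}$, and for shorter panels the minimax rate is $(n\log^2(\e n_*/n))^{-\nu}$. The innovation distributions may be unknown, except that for panels shorter than every power of $N$ the last rate is established for Gaussian innovations. We also obtain rate-optimal tests of long memory and a rate-optimal estimator of the covariance function, which converges faster than the sample covariance.
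\end{abstract}

\section{Introduction}

Persistence of aggregate economic series is often attributed to heterogeneity of the underlying units. The standard model for this mechanism is the random-coefficient AR(1) (RCAR(1)) process, the stationary solution of
\begin{equation}\label{ar}
X(t)=aX(t-1)+\vep(t),\qquad t\in\Z .
\end{equation}
Here the $\vep(t)$ are i.i.d.\ with mean 0 and variance 1. The coefficient $a\in[0,1)$ is drawn once, independently of them, from a mixing density
\begin{equation}\label{phi}
\phi(x)=\psi(x)(1-x)^{\beta-1},\qquad \psi(x)\to\psi_0>0\quad (x\uparrow1).
\end{equation}
For $\beta>1$ the covariance $\gamma(t):=\E X(0)X(t)=\E[a^{|t|}/(1-a^2)]$ is of order $t^{1-\beta}$. Thus an aggregate of independent copies of $X$ has long memory when $1<\beta\le2$, see Robinson \cite{rob}, Granger \cite{gra} and Zaffaroni \cite{zaf}. The same exponent decides which normalization and which limit law apply to the sample mean (Pilipauskait\.e and Surgailis \cite{ps}) and to the sample covariances (Leipus et al.\ \cite{l19}) of a panel of $N$ such series of length $n$. An estimate of $\beta$ is therefore needed both to test Granger's explanation of long memory on individual data and to apply these limit theorems.

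Existing estimators of $\beta$ first estimate the coefficient of each series and then treat these estimates as a sample from $\phi$. Beran et al.\ \cite{ber} did so in a parametric model, and Leipus et al.\ \cite{l17} studied the resulting empirical distribution function. The work closest to ours is Leipus et al.\ \cite{l20}, where the tail index estimator of Goldie and Smith \cite{gs} is applied to the lag~1 sample autocorrelations. Its theory concerns long panels. For instance, if $\psi$ is Lipschitz at 1 and $1<\beta<2$, it requires $n$ to grow faster than $N^{4/(\beta+2)}$, hence faster than $N$ (\cite{l20}, Remark~1). For fixed $n$, moments of $a$ were estimated by Robinson \cite{rob} and Pesaran and Yang \cite{py}. Identification and estimation of its distribution were studied by Mavroeidis et al.\ \cite{msw} for Gaussian errors and by Tang and Yu \cite{ty} in the presence of exogenous covariates. These fixed-$n$ results do not give rates for $\beta$. We are not aware of any lower bound showing how long a panel has to be.

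The present paper finds the minimax rate of estimation of $\beta$ as a function of both $N$ and $n$. We observe
\begin{equation}\label{panel}
Y_i(t)=\mu_i+\sigma_iX_i(t),\qquad t=1,\dots,n,\quad i=1,\dots,N,
\end{equation}
where the $X_i$ are independent RCAR(1) processes with mixing density \eqref{phi}. The scales $\sigma_i$ and the innovation distributions are unknown and may vary with $i$. The panel is \emph{centered} if all $\mu_i=0$, as in \cite{ps,l19}, and has \emph{fixed effects} if the $\mu_i$ are arbitrary. We assume that $\psi$ agrees with a polynomial up to $O((1-x)^\nu)$ for some $\nu>0$. Put
\begin{equation}\label{rates}
n_*:=N^{1/(\beta+2\nu)},\qquad r_N:=n_*^{-\nu},\qquad
r_{N,n}:=\begin{cases} r_N,& n\ge n_*,\\[2pt] \big(n\log^2(\e n_*/n)\big)^{-\nu},& n<n_*.\end{cases}
\end{equation}
Here $r_N$ is the optimal rate of Hall and Welsh \cite{hw} for an `oracle' who observes $a_1,\dots,a_N$. Table~\ref{tab} lists our main results, and Sections 3 and 4 give the precise statements.

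\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
Panel & Length of the series & Innovations & Minimax rate\\
\hline
centered & any $n\ge1$ & unknown law & $N^{-\nu/(\beta+2\nu)}$\\
\hline
fixed effects & $n\ge n_*$ & unknown law & $N^{-\nu/(\beta+2\nu)}$\\
\cline{2-4}
 & $N^\delta\le n<n_*$ & unknown law & $(n\log^2(\e n_*/n))^{-\nu}$\\
\cline{2-4}
 & $n_0\le n<n_*$ & Gaussian & $(n\log^2(\e n_*/n))^{-\nu}$\\
\hline
\end{tabular}
\caption{Minimax rates for $\beta$. Here $\delta>0$ is arbitrary and $n_0:=2^{\lfloor\nu\rfloor+2}+1$.}\label{tab}
\end{table}

\begin{remark}
(i) In a centered panel, one cross-section determines the memory parameter at the oracle rate. The reason is that $X(1)$ is approximately $N(0,1/(1-a^2))$ when $a$ is near 1, so its unconditional tail has index $2\beta$. For $\beta<1$ this effect underlies the $(2\beta)$-stable limits in \cite{ps}.

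\smallskip
\noi(ii) With fixed effects, the oracle rate is attainable if and only if $n/n_*$ stays away from zero. For $\nu=1$ the threshold $N^{1/(\beta+2)}$ is the fourth root of the length required in \cite{l20}, and it equals $N^{1/4}$ at the boundary $\beta=2$. In a Gaussian panel of fixed length $n\ge n_0$, $\beta$ can still be estimated consistently, at the optimal rate $(\log N)^{-2\nu}$.

\smallskip
\noi(iii) The confidence intervals for $\gamma(t)$ in (\cite{l19}, Corollary 4.2) presuppose estimators of $\beta$ and $\psi_0$ with errors $o_{\rm p}(1/\log N)$ and $o_{\rm p}(1)$. Corollary \ref{corpsi} supplies them with no condition on $n$. Moreover, under our assumptions the rate $N^{-(\beta-1)/\beta}$ of the sample covariance, found in \cite{l19} for $1<\beta<2$, is not optimal. The optimal rate is $N^{-(\beta-1+\nu)/(\beta+2\nu)}$, see Theorem \ref{thmcov}.

\smallskip
\noi(iv) Several ingredients are borrowed. Estimating an exponent by comparing variations at several scales is familiar from Istas and Lang \cite{il}, and we combine it with Richardson extrapolation. The lower bound starts from the two-point construction of \cite{hw}. The pairing of polynomial approximation with moment matching comes from functional estimation, see Lepski et al.\ \cite{lns} and Wu and Yang \cite{wy}. Polynomial methods for mixing densities appear in Roueff and Ryd\'en \cite{rr}.

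\smallskip
\noi(v) One regime is not fully settled. With fixed effects, an unknown innovation law and $\log n=o(\log N)$, our upper and lower bounds differ by the factor $(\log N/\log n)^{2\nu}$. In particular, we do not prove consistency there for bounded $n$. Our estimators use $\nu$ and the other constants defining the model class. We also need more moments than \cite{l20} and, unlike that paper, do not allow common shocks.
\end{remark}

Section 2 fixes the assumptions and collects the tools. Section 3 treats centered panels. Section 4 treats fixed effects and contains the lower bounds for both models. Section 5 gives applications to confidence intervals, testing and covariance estimation. The propositions of Section 2 are proved in the Appendix.

\section{Preliminaries}

\noi{\bf\large 2.1. The model class.} Let $Z\sim N(0,1)$. Fix constants
$$
0<\beta_-<2<\beta_+,\qquad \nu>0,\qquad p>2(\beta_++\nu),\qquad B\ge\max\{2/\beta_-,\,\beta_+,\,\E|Z|^p\}.
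$$
The class ${\cal P}$ consists of the models \eqref{panel} with nonrandom $\mu_i\in\R$ and $\sigma_i\in[1/B,B]$, with $\E|\vep_i(0)|^p\le B$, and with a mixing density \eqref{phi} such that $\beta\in[\beta_-,\beta_+]$ and
\begin{equation}\label{hall}
\Big|\psi(x)-\sum_{0\le j<\nu}\psi_j(1-x)^j\Big|\le B(1-x)^\nu\quad(0\le x<1),\qquad |\psi_j|\le B,\quad\psi_0\ge1/B .
\end{equation}
Granger's example $a^2\sim{\rm Beta}(\alpha,\beta)$, $\alpha\ge1/2$, satisfies \eqref{hall} for every $\nu$ and a suitable $B$. We write ${\cal P}_0$ for the centered models in ${\cal P}$ and ${\cal P}^G$ for those with Gaussian innovations.

Positive constants $c,C,c_0,C_0,\dots$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $\beta_\pm,\nu,p,B$ unless stated otherwise. An estimator $\hat\beta$ \emph{attains the rate $r$} over a class of models if
$$
\lim_{K\to\infty}\limsup_{N\to\infty}\ \sup\ \P(|\hat\beta-\beta|>Kr)=0 .
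$$
The supremum is over the class and over the admissible $n$, and $r$ is evaluated at the true $\beta$. Throughout,
$$
J:=\lfloor\nu\rfloor,\qquad R:=2J+1,\qquad k_0:=\lceil p/2\rceil,\qquad n_1:=N^{1/(\beta_++2\nu)}\le n_* .
$$
Note that $p>R+3$. We also fix an odd integer $s>\max\{p,6R+3\}$ and a number $\epsilon>0$ with $\nu+\epsilon\le J+1$ and $\beta_++\nu+\epsilon<p/2$.

\medskip
\noi{\bf\large 2.2. Expansions for weighted sums.} Let $\vep_j$ be i.i.d.\ and standardized, with $\E|\vep_j|^p\le B$ and cumulants $\kappa_k$. For weights with $\sum_{j\ge1}w_j^2=1$ put
$$
S:=\sum_jw_j\vep_j,\qquad \omega:=\max_j|w_j|,\qquad W_k:=\sum_jw_j^k .
$$
Then $|W_k|\le\omega^{k-2}\le 1$ for $k\ge2$, and $\E|S|^p\le C$ by Rosenthal's inequality. Define polynomials $Q_r$ in $D=\d/\d z$ by
\begin{equation}\label{Qr}
\exp\Big\{\sum_{k=3}^{R+2}\zeta^{k-2}\kappa_kW_kD^k/k!\Big\}=\sum_{r\ge0}\zeta^rQ_r(D),
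\end{equation}
and let ${\cal R}(F):=\E F(S)-\sum_{j=0}^J\E[Q_{2j}(D)F](Z)$. The following expansion is of a classical type, cf.\ \cite{gh,bar}. It needs no smoothness of the law of $\vep_j$.

\begin{proposition}\label{edge}
We have $|{\cal R}(F)|\le C\omega^{2J+2}$ in each of the following cases:

\smallskip
\noi(i) $F$ is even and has continuous derivatives with $|F^{(l)}(z)|\le(1+|z|)^{(p-l)_+}$ for $0\le l\le6R+3$;

\smallskip
\noi(ii) $F(z)=\cos uz$ with $|u|\omega\le c_0$, where $c_0$ is a small constant.
\end{proposition}

We apply this to $F(z)=f(\sqrt v z)$. Let $\Psi_k(v):=\E F^{(k)}(Z)=\E[f(\sqrt vZ){\rm He}_k(Z)]$, where ${\rm He}_k$ is the Hermite polynomial. The term $\E[Q_{2j}(D)F](Z)$ is a finite linear combination of the products
\begin{equation}\label{mono}
W_{k_1}W_{k_2}\cdots\,\Psi_{k_1+k_2+\cdots}(v),\qquad k_1,k_2,\ldots\ge3,\quad (k_1-2)+(k_2-2)+\cdots=2j .
\end{equation}
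The coefficients are bounded and depend only on the cumulants. For $j=0$ the term is $\Psi_0(v)$. Differentiating the $N(0,v)$ density shows that
\begin{equation}\label{dPsi}
(v\,\d/\d v)^l\,\Psi_k(v)=\E[f(\sqrt vZ)\pi_{k,l}(Z)]
\end{equation}
for polynomials $\pi_{k,l}$ which do not depend on $f$ or $v$.

\medskip
\noi{\bf\large 2.3. Integration against the mixing density.} Write $a=\e^{-\lambda}$ and let $g$ be the density of $\lambda$. By \eqref{hall},
\begin{equation}\label{g}
g(\lambda)=\lambda^{\beta-1}\Big(\sum_{0\le j<\nu}\tilde\psi_j\lambda^j+O(\lambda^\nu)\Big),\quad0<\lambda\le1,\qquad\tilde\psi_0=\psi_0,\quad|\tilde\psi_j|\le C.
\end{equation}
The functions
$$
q(\lambda):=\frac{2\lambda}{1-\e^{-2\lambda}},\qquad q_k(\lambda):=\frac{(1-\e^{-2\lambda})^{k/2}}{\lambda^{k/2-1}(1-\e^{-k\lambda})}
$$
extend to smooth functions on $[0,1]$, where $1=q(0)\le q\le3$.

\begin{proposition}\label{integ}
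Let $0\le u\le\nu$. Suppose $|\partial_\lambda^l\Phi(x,\lambda)|\le G(x)$ for $x>0$, $0\le\lambda\le1$ and $0\le l\le J+1$, and that $I(b):=\int_0^\infty G(x)x^{b-1}\d x$ is finite for $\beta\le b\le\beta+u$. Then for $m\ge1$
$$
\int_0^1\Phi(m\lambda,\lambda)g(\lambda)\d\lambda=\sum_{0\le l<u}A_lm^{-\beta-l}+O\big(I(\beta+u)m^{-\beta-u}\big).
$$
The $A_l$ do not depend on $m$, $|A_l|\le CI(\beta+l)$, and $A_0=\psi_0\int_0^\infty\Phi(x,0)x^{\beta-1}\d x$.
\end{proposition}

\medskip
\noi{\bf\large 2.4. Extrapolation in the scale.} Our estimators are built from averages $T(m)=N^{-1}\sum_{i=1}^NH_i(m)$, where $H_i(m)$ is a function of the $i$th series and $m\ge1$ is an integer scale. Let $d_0,\dots,d_{J+1}$ be the coefficients of the multiple $\sum_ld_lz^l$ of $\prod_{j=0}^J(z-2^{-j})$ whose derivative at $z=1$ is $-1/\log2$. Thus
\begin{equation}\label{dl}
\sum_ld_l2^{-jl}=0\quad(0\le j\le J),\qquad\sum_ld_l\log2^l=-1 .
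\end{equation}
Define
\begin{equation}\label{est}
\hat\beta_m:=\text{the point of }[\beta_-,\beta_+]\text{ nearest to }\sum_{l=0}^{J+1}d_l\log T(2^lm),
\end{equation}
with $\hat\beta_m:=\beta_+$ if some $T(2^lm)\le0$.

\begin{proposition}\label{extra}
Suppose there are numbers $A,\alpha,\rho_1,\rho_2>0$ and $\alpha_1,\dots,\alpha_J$, with $|\alpha_j|\le\alpha^j$ and $(\alpha/m)^{J+1}\le\rho_1$, such that for $m'=m,2m,\dots,2^{J+1}m$
$$
\Big|\frac{\E T(m')}{Am'^{-\beta}}-1-\sum_{j=1}^J\alpha_jm'^{-j}\Big|\le\rho_1,\qquad\var T(m')\le(Am^{-\beta}\rho_2)^2 .
$$
Then $\E(\hat\beta_m-\beta)^2\le C(\rho_1+\rho_2)^2$. If $\rho_1$ is below a small constant, then also $\sum_ld_l\log\E T(2^lm)=\beta+O(\rho_1)$.
\end{proposition}

\medskip
\noi{\bf\large 2.5. Polynomials concentrated at an endpoint.} For an integer $L\ge1$, the Fej\'er kernel
$$
{\cal F}_L(y):=\Big(\frac{\sin L\vartheta}{L\sin\vartheta}\Big)^2,\qquad y=\sin^2\vartheta\in[0,1],
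$$
is a polynomial of degree $L-1$ in $y$. It satisfies
\begin{equation}\label{fejer}
0\le{\cal F}_L(y)\le\min\{1,(L^2y)^{-1}\}\ \text{ on }[0,1],\qquad{\cal F}_L(y)\ge4/\pi^2\ \text{ on }[0,L^{-2}].
\end{equation}
Put $P_L:={\cal F}_L^{k_0}$. Part (i) below is used for the upper bound. Part (ii), an inequality of Nikolskii type, is used for the lower bound.

\begin{proposition}\label{poly}
(i) For every $L\ge1$ there is a cosine polynomial $\tau_L$ with $\max|\tau_L|\le\e^{C_0L}$ and
$$
\Big|\frac1\pi\int_0^\pi\Big(1-\frac y2\cos\theta\Big)^{s/2}\tau_L(\theta)\d\theta-P_L(y)\Big|\le\e^{-L},\qquad0\le y\le1 .
$$
(ii) For $\beta_-\le b\le\beta_++\nu$ and every polynomial $Q$ of degree at most $L$,
$$
\max_{[0,L^{-2}]}|Q|\le CL^{2b}\int_0^1|Q(y)|y^{b-1}\d y .
$$
\end{proposition}

\section{Estimation of the memory parameter in a centered panel}

In this section $\hat\beta_m$ is the estimator \eqref{est} with
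\begin{equation}\label{H0}
H_i(m):=h\big(Y_i(1)/\sqrt m\big),\qquad h(z):=(1-\e^{-z^2})^{k_0}.
\end{equation}
Thus $T(m)$ is a smoothed proportion of the units with $Y_i^2(1)>m$.

\begin{theorem}\label{thm0}
(i) For all models in ${\cal P}_0$ and all $N,m\ge1$,
$$
\E(\hat\beta_m-\beta)^2\le C\big(m^{-2\nu}+m^\beta/N\big).
$$
(ii) There is an estimator, depending only on $Y_1(1),\dots,Y_N(1)$, which attains the rate $r_N$ over ${\cal P}_0$.
\end{theorem}

By Theorem \ref{thmlow}(ii) below, this rate is optimal for every $n$. Let ${\cal A}(b):=\int_0^\infty\E h(Z/\sqrt{2x})\,x^{b-1}\d x$, which is positive and continuous on $[\beta_-,\beta_+]$.

\begin{corollary}\label{corpsi}
Consider a model in ${\cal P}_0$ with $\sigma_i=1$. Let $m=\lceil n_1\rceil$ and $\hat\psi:=m^{\hat\beta_m}T(m)/{\cal A}(\hat\beta_m)$. Then $\hat\beta_m=\beta+o_{\rm p}(1/\log N)$ and $\hat\psi=\psi_0+o_{\rm p}(1)$ as $N\to\infty$, for arbitrary $n\ge1$.
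\end{corollary}

\noi{\it Proof of Theorem \ref{thm0}.} (i) Consider one unit and drop its index. Given $a=\e^{-\lambda}$, put $x:=m\lambda$. Then $Y(1)/\sqrt m=\sqrt vS$, with $S$ as in Section 2.2 and
$$
v=\frac{\sigma^2}{m(1-a^2)}=\frac{\sigma^2q(\lambda)}{2x},\qquad\omega^2=1-a^2\le\frac{2x}m,\qquad W_k=\Big(\frac xm\Big)^{k/2-1}q_k(\lambda).
$$
Since $0\le h(z)\le\min\{1,|z|^p\}$, we have $\E[H(m)|a]\le C\min\{1,v^{p/2}\}$. For $\lambda>1$ this is $O(m^{-p/2})=O(m^{-\beta-\nu})$. For $\lambda\le1$ we have $v\asymp1/x$. Hence \eqref{g} gives
\begin{equation}\label{var0}
\E H^2(m)\le\E H(m)\le Cm^{-\beta}.
\end{equation}

Let $\lambda\le1$ and $F(z):=h(\sqrt vz)$. We claim that
\begin{equation}\label{rem0}
|{\cal R}(F)|\le Cm^{-\nu}(1+x)^{\nu-p/2}.
\end{equation}
Suppose first that $v\le1$. The bounds $|h^{(l)}(z)|\le C|z|^{(p-l)_+}$ imply $|F^{(l)}(z)|\le Cv^{p/2}|z|^{(p-l)_+}$. So \eqref{rem0} follows from Proposition \ref{edge}(i) and $\omega^{2J+2}\le\omega^{2\nu}$.

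Suppose next that $v>1$, so that $x\le C$. The function $h$ is a linear combination of the functions $\e^{-jz^2}$, $0\le j\le k_0$. Hence $h(z)=\int\cos(uz)\varpi(\d u)$ for a finite signed measure with $|\varpi|\{|u|>y\}\le C\e^{-cy^2}$. Since $\sqrt v\,\omega=\sigma/\sqrt m$, Proposition \ref{edge}(ii) applies to $\cos(u\sqrt vz)$ when $|u|\le c_0\sqrt m/B$. For the remaining $u$ we use the bound $|{\cal R}(\cos(u\sqrt v\,\cdot))|\le C$, which holds because a polynomial times a Gaussian function is bounded. Thus $|{\cal R}(F)|\le C(\omega^{2J+2}+\e^{-cm})$, proving \eqref{rem0}.

The integral of \eqref{rem0} against $g$ over $(0,1]$ is $O(m^{-\beta-\nu})$, because $p/2>\beta+\nu$. By \eqref{mono} and \eqref{dPsi}, the $j$th term of the expansion has the form $m^{-j}\Phi_j(x,\lambda)$, where the function $\Phi_j$ does not depend on $m$ and $|\partial_\lambda^l\Phi_j|\le C(1+x)^{j-p/2}$. Apply Proposition \ref{integ} to $\Phi_j$ with $u=\nu-j$, sum over $j\le J$ and average over the units. This gives, for all $m\ge1$,
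\begin{equation}\label{mean0}
\E T(m)=Am^{-\beta}\Big(1+\sum_{j=1}^J\alpha_jm^{-j}+O(m^{-\nu})\Big),\qquad A=\psi_0{\cal A}(\beta)\frac1N\sum_{i=1}^N\sigma_i^{2\beta}\asymp1,\quad|\alpha_j|\le C .
\end{equation}
Part (i) follows from \eqref{var0}, \eqref{mean0} and Proposition \ref{extra}.

\smallskip
(ii) Let $\tilde\beta$ be the estimator with $m=\lceil n_1\rceil$ computed from the first $\lfloor N/2\rfloor$ units, and let $\hat n:=N^{1/(\tilde\beta+2\nu)}$. By (i), $\E(\tilde\beta-\beta)^2\le Cn_1^{-2\nu}=o(1/\log^2N)$. Therefore
\begin{equation}\label{pilot}
\P(n_*/2\le\hat n\le2n_*)\to1
\end{equation}
uniformly over the class. Compute $\hat\beta_m$ with $m=\lceil\hat n\rceil$ from the other units, and apply (i) conditionally on $\hat n$. \hfill$\Box$

\medskip
\noi{\it Proof of Corollary \ref{corpsi}.} The first claim follows from Theorem \ref{thm0}(i), and it implies $m^{\hat\beta_m-\beta}\to_{\rm p}1$. By \eqref{var0}, \eqref{mean0} and $m^\beta/N\to0$ we have $m^\beta T(m)\to_{\rm p}\psi_0{\cal A}(\beta)$. \hfill$\Box$

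\section{Estimation of the memory parameter in a panel with fixed effects}

When the $\mu_i$ are arbitrary, the levels of the series carry no usable information and the estimator of Section 3 fails. Recall $r_{N,n}$ from \eqref{rates} and $n_0=2^{J+2}+1$.

\begin{theorem}\label{thmup}
Let $n\ge n_0$.

\smallskip
\noi(i) There is an estimator which attains the rate $r_{N,n}$ over ${\cal P}^G$.

\smallskip
\noi(ii) There is an estimator which attains the rate $r_{N,n}+(n\log^2n)^{-\nu}$ over ${\cal P}$. In particular, for every $\delta>0$ it attains the rate $r_{N,n}$ in the range $n\ge N^\delta$.
\end{theorem}

\begin{theorem}\label{thmlow}
Let $\beta_0\in(\beta_-,\beta_+]$ and evaluate the rates \eqref{rates} at $\beta_0$. There is $c>0$, depending also on $\beta_0$, such that the following holds for all $N\ge1$.

\smallskip
\noi(i) Let $n\ge2$ and $\eta:=c\,r_{N,n}$. Consider the models in ${\cal P}^G$ with $\sigma_i=1$. Every test $\varphi$ based on the panel satisfies
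\begin{equation}\label{test}
\sup_{\beta=\beta_0}\E\varphi+\sup_{\beta=\beta_0-\eta}\E(1-\varphi)\ge1/2,
\end{equation}
where each supremum is over the models with the indicated exponent. Consequently, for every estimator $\hat\beta$ one of these models has $\P(|\hat\beta-\beta|\ge\eta/2)\ge1/5$.

\smallskip
\noi(ii) With $\eta:=c\,r_N$, the same holds for the centered models in ${\cal P}^G$ with $\sigma_i=1$ and every $n\ge1$, even if $a_1,\dots,a_N$ are observed as well.
\end{theorem}

\begin{remark}
The rates \eqref{rates} are nondecreasing in $\beta$, so the lower bounds remain valid when the rate is evaluated at the true $\beta$. Theorems \ref{thm0}, \ref{thmup} and \ref{thmlow} thus prove all entries of Table \ref{tab}. The estimators in Theorem \ref{thmup} use only increments of the series. Hence the $\mu_i$ may also be random and depend on the $a_i$, as happens when each autoregression has its own intercept.
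\end{remark}

Let us describe the estimators. Put $c_\theta:=\cos(\pi/4-\theta/2)$ and $s_\theta:=\sin(\pi/4-\theta/2)$, so that $2c_\theta s_\theta=\cos\theta$, and
$$
\xi_i(m,\theta):=\frac{c_\theta\big(Y_i(1+m)-Y_i(1)\big)+s_\theta\big(Y_i(1+2m)-Y_i(1+m)\big)}{\sqrt m}.
$$
Fix a smooth even function $\chi$ with $\1_{[-1,1]}\le\chi\le\1_{[-2,2]}$. For an integer $L\ge1$ let $\Lambda:=\e^{(C_0+1)L}$ and
\begin{equation}\label{H1}
H_i(m):=\frac1\pi\int_0^\pi f\big(\xi_i(m,\theta)\big)\tau_L(\theta)\d\theta,\qquad f(z):=|z|^s\chi(z/\Lambda).
\end{equation}
Denote the corresponding estimator \eqref{est} by $\hat\beta_{m,L}$. It can be computed whenever $2^{J+2}m<n$.

The idea is as follows. Given $a$, two successive increments of span $m$ have correlation $-y/2$, where $y=1-a^m$. In the Gaussian case the conditional mean of $H_i(m)$ is therefore close to a multiple of $P_L(y)$, whatever $\sigma_i$ is. On average, $T(m)$ counts only the units with $1-a$ of order $1/(mL^2)$, although a single series of length $m$ cannot resolve this scale. The price is a factor $\e^{CL}$ in the standard deviation. For other innovation laws, the corrections come in integer powers of $1/m$ and are removed by the weights $d_l$.

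\begin{proposition}\label{risk}
There are constants $L_0$ and $C_1$ such that, for all models in ${\cal P}$, all $L\ge L_0$ and all $m$ with $2^{J+2}m<n$,
\begin{equation}\label{riskb}
\big(\E(\hat\beta_{m,L}-\beta)^2\big)^{1/2}\le C\Big\{(mL^2)^{-\nu}+\e^{C_1L}\Big(\frac{m^\beta}N\Big)^{1/2}+\e^{C_1L}m^{-\nu-\epsilon}\Big\}.
\end{equation}
For models in ${\cal P}^G$ the last term can be omitted.
\end{proposition}

\subsection{Proof of Proposition \ref{risk}}

Consider one unit and drop its index. By stationarity we may take the three observation times to be $0,m,2m$. Condition on $a=\e^{-\lambda}$ and put $x:=m\lambda$, $y:=1-\e^{-x}$. We shall use the inequalities $1/(1+x)\le y/x\le2/(1+x)$.

\medskip
\noi{\it Step 1: the weights.} The coefficient of $\vep(j)$ in $\sqrt m\,\xi(m,\theta)/\sigma$ equals
$$
s_\theta a^{2m-j}\quad(m<j\le2m),\qquad(c_\theta-s_\theta y)a^{m-j}\quad(0<j\le m),\qquad-y(c_\theta+s_\theta\e^{-x})a^{-j}\quad(j\le0).
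$$
These coefficients are bounded by 2 in absolute value. The sum of their $k$th powers is $M_k/(1-a^k)$, where
$$
M_k:=\big(s_\theta^k+(c_\theta-s_\theta y)^k\big)(1-\e^{-kx})+(-y)^k(c_\theta+s_\theta\e^{-x})^k
$$
depends only on $(x,\theta)$. We have $|M_k|\le Cy$ for $k\le R+2$, and $M_2=2y(1-\frac y2\cos\theta)\in[y,3y]$. Hence $\xi(m,\theta)=\sqrt{v_\theta}\,S$, with $S$ as in Section 2.2 and
\begin{gather}
v_\theta=v\Big(1-\frac y2\cos\theta\Big),\qquad v:=\frac{2\sigma^2y}{m(1-a^2)}=\sigma^2\frac yx\,q(\lambda),\label{v}\\
\omega^2\le\frac{4(1-a^2)}{M_2}\le\frac{8(1+x)}m,\qquad W_k=m^{1-k/2}\,\widetilde W_k(x,\theta)\,q_k(\lambda).\label{om}
\end{gather}
Here $\widetilde W_k:=M_kM_2^{-k/2}x^{k/2-1}$ satisfies $|\widetilde W_k|\le C(1+x)^{k/2-1}$. In all cases $v\le3B^2$. Moreover, $v\asymp1/(1+x)$ for $\lambda\le1$ and $v\le C/m$ for $\lambda>1$.

\medskip
\noi{\it Step 2: the Gaussian term.} Define
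$$
\Gamma(v,y):=\frac1\pi\int_0^\pi\Psi_0\Big(v\Big(1-\frac y2\cos\theta\Big)\Big)\tau_L(\theta)\d\theta,\qquad0<v\le3B^2,\quad0\le y\le1 .
$$
For Gaussian innovations, $\E[H(m)|a]=\Gamma(v,y)$. Note that $\big|f(z)-|z|^s\big|\le|z|^{s+1}/\Lambda$ and $\max|\tau_L|/\Lambda\le\e^{-L}$. Together with \eqref{dPsi} and Proposition \ref{poly}(i), this gives
\begin{equation}\label{Gam}
\Big|(v\partial_v)^l\big\{\Gamma(v,y)-\E|Z|^s\,v^{s/2}P_L(y)\big\}\Big|\le C\e^{-L}v^{s/2},\qquad0\le l\le J+1 .
\end{equation}

If $\lambda>1$, then $y\ge1/2$. So \eqref{fejer} and \eqref{Gam} yield $|\Gamma|\le CL^{-2k_0}m^{-s/2}\le C(mL^2)^{-\beta-\nu}$.

For $\lambda\le1$ we apply Proposition \ref{integ} with $u=\nu$ to $\Phi(x,\lambda):=\Gamma(\sigma^2(y/x)q(\lambda),y)$. Since $\partial_\lambda=(q'/q)\,v\partial_v$, \eqref{Gam} allows us to take
$$
G(x)=C\big(P_L(y)+\e^{-L}\big)(1+x)^{-s/2}.
$$
We have $y\ge\min\{x,1\}/2$, and both $k_0$ and $s/2$ exceed $\beta_++\nu$. Hence \eqref{fejer} gives $I(b)\le CL^{-2b}$ for $\beta\le b\le\beta+\nu$. Consequently,
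\begin{equation}\label{meanG}
\int_0^\infty\Gamma(v,y)g(\lambda)\d\lambda=m^{-\beta}\Big\{\sum_{0\le l<\nu}A_lm^{-l}+O\big(L^{-2\beta}(mL^2)^{-\nu}\big)\Big\},\qquad|A_l|\le CL^{-2\beta-2l}.
\end{equation}
Finally, $P_L\ge0$ on $[0,1]$, and $P_L(y)\ge c$ when $x\le L^{-2}$. By \eqref{Gam}, if $L\ge L_0$ with $L_0$ a large enough integer,
\begin{equation}\label{A0}
A_0\ge c\int_0^{L^{-2}}x^{\beta-1}\d x-C\e^{-L}\ge c'L^{-2\beta}.
\end{equation}

\medskip
\noi{\it Step 3: the corrections.} For $l\le6R+3$ we have
\begin{equation}\label{fder}
|f^{(l)}(z)|\le C\Lambda^s\min\{1,|z|^{s-l}\}\le\e^{CL}|z|^{(p-l)_+}.
\end{equation}
In particular, $|\E[H(m)|a]-\Gamma(v,y)|\le\e^{CL}m^{-p/2}$ for $\lambda>1$.

Let $\lambda\le1$ and $F(z):=f(\sqrt{v_\theta}z)$. Since $v_\theta\le C$, \eqref{fder} implies $|F^{(l)}(z)|\le\e^{CL}v^{p/2}|z|^{(p-l)_+}$. We apply Proposition \ref{edge}(i), use $\omega^{2J+2}\le\omega^{2(\nu+\epsilon)}$, and integrate against $\tau_L$. In view of \eqref{mono}, \eqref{v} and \eqref{om}, the result is
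\begin{equation}\label{cond}
\E[H(m)|a]=\Gamma(v,y)+\sum_{j=1}^Jm^{-j}\Phi_j(x,\lambda)+O\big(\e^{CL}m^{-\nu-\epsilon}(1+x)^{\nu+\epsilon-p/2}\big).
\end{equation}
The functions $\Phi_j$ do not depend on $m$. By \eqref{dPsi} and \eqref{fder} they satisfy $|\partial_\lambda^l\Phi_j|\le\e^{CL}(1+x)^{j-p/2}$ for $l\le J+1$.

Recall that $\beta+\nu+\epsilon<p/2$. The remainder in \eqref{cond} therefore integrates against $g$ to $O(\e^{CL}m^{-\beta-\nu-\epsilon})$. For the same reason, Proposition \ref{integ} applies to $\Phi_j$ with $u=\nu+\epsilon-j\in(0,\nu]$. It produces the powers $m^{-\beta-j-l}$ with $1\le j+l<\nu+\epsilon\le J+1$. Thus
\begin{equation}\label{meanN}
\E H(m)-\int_0^\infty\Gamma(v,y)g(\lambda)\d\lambda=m^{-\beta}\Big\{\sum_{j=1}^JA_j'm^{-j}+O\big(\e^{CL}m^{-\nu-\epsilon}\big)\Big\},\qquad|A'_j|\le\e^{CL},
\end{equation}
where the $A_j'$ do not depend on $m$. For Gaussian innovations the left-hand side is zero.

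\medskip
\noi{\it Step 4: conclusion.} Both $|f(z)|$ and $f^2(z)$ are at most $\e^{CL}|z|^p$. Hence
\begin{equation}\label{var1}
\E|H(m)|+\E H^2(m)\le\e^{CL}\int_0^\infty v^{p/2}g(\lambda)\d\lambda\le\e^{C'L}m^{-\beta}.
\end{equation}
Average \eqref{meanG} and \eqref{meanN} over the units, and let $A$ be the average of their constants $A_0$. By \eqref{A0}, $A\ge cL^{-2\beta}$. For $C_1$ large, Proposition \ref{extra} applies with $\rho_2=\e^{C_1L}(m^\beta/N)^{1/2}$ and the following $\alpha$ and $\rho_1$. In the Gaussian case take $\alpha=CL^{-2}$ and $\rho_1=C(mL^2)^{-\nu}$. In general take $\alpha=\e^{CL}$ and $\rho_1=C(mL^2)^{-\nu}+\e^{C_1L}m^{-\nu-\epsilon}$. In both cases the condition $(\alpha/m)^{J+1}\le\rho_1$ holds, after enlarging the constants in $\rho_1$, because $J+1\ge\nu+\epsilon$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thmup}}

Let $c_1:=\min\{\beta_-,\epsilon\}/(2C_1)$. Given a number $\hat n\ge1$, put
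$$
m:=\max\Big\{1,\Big\lfloor\frac{\min\{n-1,\hat n\}}{2^{J+2}}\Big\rfloor\Big\},\qquad
L:=\begin{cases}\max\{L_0,\lfloor c_1\log(\hat n/m)\rfloor\}&\text{in case (i)},\\ \max\{L_0,\lfloor c_1\log\min\{m,\hat n/m\}\rfloor\}&\text{in case (ii)}.\end{cases}
$$
Then $2^{J+2}m<n$, $m\le\hat n$ and $m\asymp\min\{n,\hat n\}$. If $\hat n\le2n_*$, then
$$
\e^{C_1L}\Big(\frac{m^\beta}N\Big)^{1/2}=\e^{C_1L}m^{-\nu}\Big(\frac m{n_*}\Big)^{\beta/2+\nu}\le Cm^{-\nu}\Big(\frac m{\hat n}\Big)^\nu\le C(mL^2)^{-\nu}.
$$
In case (ii) we also have $\e^{C_1L}m^{-\epsilon}\le Cm^{-\epsilon/2}\le CL^{-2\nu}$. So Proposition \ref{risk} gives
\begin{equation}\label{tuned}
\E(\hat\beta_{m,L}-\beta)^2\le C(mL^2)^{-2\nu}\qquad\text{whenever }\hat n\le2n_* .
\end{equation}
Using only half of the units changes only the constant.

It remains to choose $\hat n$ without knowing $\beta$. If $n\le\sqrt{n_1}$, take $\hat n=n_1$. Then $m\asymp n$ and $\log(\hat n/m)\asymp\log N\asymp\log(\e n_*/n)$.

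If $n>\sqrt{n_1}$, first compute the estimator $\tilde\beta$ with $\hat n=n_1$ from half of the units. By \eqref{tuned} its mean squared error is $O(n_1^{-\nu})$, so the new value $\hat n:=N^{1/(\tilde\beta+2\nu)}$ satisfies \eqref{pilot}. Use this value on the other half, and apply \eqref{tuned} conditionally.

In either situation, with probability tending to one uniformly, $(mL^2)^{-\nu}$ is $O(r_{N,n})$ in case (i) and $O(r_{N,n}+(n\log^2n)^{-\nu})$ in case (ii). If $n\ge N^\delta$, then $\log(\e n_*/n)\le C\delta^{-1}\log n$ for large $N$, which gives the last assertion. \hfill$\Box$

\subsection{Proof of Theorem \ref{thmlow}}

Put $m:=\min\{n,n_*\}$ in case (i) and $m:=n_*$ in case (ii); here $m$ need not be an integer. Let
$$
\Delta:=\frac1{72m},\qquad L:=\big\lceil(\beta_++2\nu)\log(\e n_*/m)\big\rceil,\qquad\delta:=\frac\Delta{L^2},\qquad b:=\beta_0+\nu .
$$
In both cases $\delta^\nu$ has the order of the rate in question. So it suffices to treat $0<\eta\le c_2\delta^\nu$ for a small constant $c_2$. We take $c_2\le\min\{\nu,\beta_0/4,\beta_0-\beta_-\}$ and decrease it below. The constants $C$ do not depend on $c_2$.

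\medskip
\noi{\it Step 1: two mixing densities with equal moments.} We specify densities of $z=1-a\in(0,1]$. Let
$$
g_0(z):=\beta_0z^{\beta_0-1},\qquad\tilde g(z):=g_0(z)\big((z/\delta)^{-\eta}-1\big)\1(z\le\delta)\ge0 .
$$
Direct integration gives
\begin{equation}\label{gt}
\int\tilde g=\frac{\eta\,\delta^{\beta_0}}{\beta_0-\eta},\qquad\int\frac{\tilde g^2}{g_0}=\frac{2\eta^2\delta^{\beta_0}}{(\beta_0-\eta)(\beta_0-2\eta)} .
\end{equation}
By Proposition \ref{poly}(ii), rescaled to $[0,\Delta]$, every polynomial $Q$ of degree at most $L$ satisfies
$$
\Big|\int Q\tilde g\Big|\le C\eta\delta^{\beta_0}\max_{[0,\delta]}|Q|\le C\eta\delta^{\beta_0-b}\int_0^\Delta|Q(z)|z^{b-1}\d z\le Cc_2\int_0^\Delta|Q(z)|z^{b-1}\d z .
$$
By the Hahn--Banach theorem there is a function $u$ on $(0,\Delta]$ with $|u|\le Cc_2$ such that $\int Q\tilde g=\int_0^\Delta Q(z)u(z)z^{b-1}\d z$ for all these $Q$. Define
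$$
g_1(z):=g_0(z)+\tilde g(z)-u(z)z^{b-1}\1(z\le\Delta).
$$
Then $g_1-g_0$ is supported on $(0,\Delta]$ and
\begin{equation}\label{match}
\int z^j(g_1-g_0)\d z=0\quad(0\le j\le L),\qquad\int|g_1-g_0|\le Cc_2\Delta^{b}.
\end{equation}
For small $c_2$ we have $g_1\ge0$, so $g_1$ is a probability density.

We check \eqref{hall} for $g_1$, with exponent $\beta_1:=\beta_0-\eta$, $\psi_0:=\beta_0\delta^\eta$ and $\psi_j:=0$ for $j\ge1$. Since $\eta\log(1/\delta)\le c_2/\nu$, we have $\psi_0\in[\beta_0/2,\beta_0]$ for small $c_2$. Using $t^\eta-1\le(\eta/\nu)t^\nu$ for $t\ge1$, we get
$$
|z^{1-\beta_1}g_1(z)-\psi_0|\le\psi_0\big((z/\delta)^\eta-1\big)\1(z>\delta)+Cc_2z^{\nu+\eta}\le Cc_2z^\nu\le Bz^\nu .
$$
Thus $g_0$ and $g_1$ are both admissible, with exponents $\beta_0$ and $\beta_0-\eta$.

\medskip
\noi{\it Step 2: the case $m=n_*$.} By \eqref{gt},
$$
\chi^2(g_1,g_0):=\int\frac{(g_1-g_0)^2}{g_0}\le C\eta^2\delta^{\beta_0}+Cc_2^2\Delta^{\beta_0+2\nu}\le\frac{Cc_2^2}N .
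$$
The $\chi^2$ divergence of the $N$-fold products is then at most $\e^{Cc_2^2}-1$. For small $c_2$ their total variation distance is at most $1/4$. The conditional law of the centered Gaussian panel given $a_1,\dots,a_N$ is the same in both models, so \eqref{test} follows. This proves \eqref{test} in case (ii), and in case (i) for $n\ge n_*$.

\medskip
\noi{\it Step 3: the increments when $m=n<n_*$.} Given $a=1-z$, the vector of the $n-1$ increments $X(t+1)-X(t)$ has a centered Gaussian density ${\sf p}_z$. Its covariance matrix $\Sigma_z$ has entries
$$
\Sigma_z(t,t)=1+\frac z{2-z},\qquad\Sigma_z(t,t')=-\frac{z(1-z)^{|t-t'|-1}}{2-z}\quad(t\ne t').
$$
We use these formulas also for complex $z$ with $|z|\le2\Delta=1/(36n)$.

Call a square matrix of order $n-1$ \emph{$\vartheta$-small} if its entries are at most $\vartheta/n$ in modulus. Its norm is then at most $\vartheta$, and its $k$th power is $\vartheta^k$-small. So if $E$ is $\vartheta$-small with $\vartheta\le1/2$, both $(I+E)^{-1}-I$ and $\log(I+E)$ are $2\vartheta$-small. In particular, $\log\det(I+E):=\operatorname{tr}\log(I+E)$ has modulus at most 1.

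The entries of $\Sigma_z-I$ are at most $\e|z|$ in modulus, so this matrix is $\frac1{12}$-small. Hence ${\sf p}_z$ extends, pointwise, to an analytic function of $z$ in a neighborhood of the disc $|z|\le2\Delta$. For real $z'\in(0,\Delta]$, the matrix $\Sigma':=2\operatorname{Re}\Sigma_z^{-1}-\Sigma_{z'}^{-1}$ is real and symmetric, and $\Sigma'-I$ is $\frac12$-small. A Gaussian integration gives
$$
\int\frac{|{\sf p}_z|^2}{{\sf p}_{z'}}=\frac{(\det\Sigma_{z'})^{1/2}}{|\det\Sigma_z|\,(\det\Sigma')^{1/2}}\le\e^2 .
$$
Write ${\sf p}_z=\sum_{j\ge0}z^j{\sf h}_j$. By Cauchy's formula and Minkowski's inequality, the norm of ${\sf h}_j$ in $L^2(1/{\sf p}_{z'})$ is at most $\e(2\Delta)^{-j}$.

Let $\bar{\sf p}_k:=\int{\sf p}_zg_k(z)\d z$, $k=0,1$, be the unconditional densities of the increments. By \eqref{match}, only the terms with $j>L$ contribute to $\bar{\sf p}_1-\bar{\sf p}_0$. Therefore
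$$
\int\frac{(\bar{\sf p}_1-\bar{\sf p}_0)^2}{{\sf p}_{z'}}\le Cc_2^2\Delta^{2b}4^{-L},\qquad0<z'\le\Delta .
$$
Since $\int_0^\Delta g_0=\Delta^{\beta_0}$, the Cauchy--Schwarz inequality gives $1/\bar{\sf p}_0\le\Delta^{-2\beta_0}\int_0^\Delta g_0(z'){\sf p}_{z'}^{-1}\d z'$. By the choice of $L$, we conclude that
$$
\chi^2(\bar{\sf p}_1,\bar{\sf p}_0)\le Cc_2^2\Delta^{\beta_0+2\nu}4^{-L}\le\frac{Cc_2^2}N\Big(\frac{n_*}n\Big)^{\beta_0+2\nu}4^{-L}\le\frac{Cc_2^2}N .
$$
As in Step 2, the two laws of all the increments of the panel are within $1/4$ in total variation.

\medskip
\noi{\it Step 4: the levels.} In both models give the $\mu_i$ independent $N(0,V)$ priors. The panel is equivalent to its increments together with $Y_i(1)=\mu_i+X_i(1)$, $i\le N$. The joint law of these variables is within $N\E\min\{1,|X(1)|/\sqrt V\}$, in total variation, of the product of the law of the increments and $N(0,V)^{\otimes N}$. This bound tends to zero as $V\to\infty$. For large $V$ the two resulting laws of the panel are thus within $1/2$ of each other. A supremum over $(\mu_i)$ is at least the prior average, so \eqref{test} follows.

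In all cases, the claim about estimators follows by taking $\varphi=\1(\hat\beta<\beta_0-\eta/2)$. \hfill$\Box$

\section{Confidence intervals, tests and covariance estimation}

For either choice \eqref{H0} or \eqref{H1} of $H_i$, define the standard error by
$$
\widehat{\rm se}_m^{\,2}:=\frac1{N^2}\sum_{i=1}^N\Big(\sum_{l=0}^{J+1}d_l\frac{H_i(2^lm)}{T(2^lm)}\Big)^2 .
$$

\begin{theorem}\label{thmclt}
Fix $\beta\in(\beta_-,\beta_+)$. Let $N\to\infty$, $Nm^{-\beta}\to\infty$ and $Nm^{-\beta-2\nu}\to0$. Consider either models in ${\cal P}_0$ and the statistics \eqref{H0}, or models in ${\cal P}$ with $n>2^{J+2}m$ and the statistics \eqref{H1} with a fixed $L\ge L_0$. Then
$$
(\hat\beta_m-\beta)/\widehat{\rm se}_m\to_{\rm d}N(0,1),
$$
and $\widehat{\rm se}_m\asymp(m^\beta/N)^{1/2}$ with probability tending to one.
\end{theorem}

The conditions on $m$ are met, with probability tending to one, by $m=\lceil\hat n\log N\rceil$, where $\hat n$ in \eqref{pilot} is computed from a separate half of the units. In a centered panel this gives asymptotically exact confidence intervals for $\beta$ from one cross-section.

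Next consider the hypothesis $\beta\ge2$, which was tested against long memory in \cite{l20}.

\begin{corollary}\label{cortest}
Let $\hat\beta$ and its rate $r=r(\beta)$ be as in Theorem \ref{thm0}(ii), in Theorem \ref{thmup}(i), or in Theorem \ref{thmup}(ii) with $n\ge N^\delta$ and $r=r_{N,n}$. For every $\alpha>0$ there is $K$ such that, for large $N$, the test $\1(\hat\beta<2-Kr(2))$ of $\beta\ge2$ against $\beta\le2-2Kr(2)$ has both error probabilities below $\alpha$, uniformly over the class. If $2K$ is replaced by a small enough constant, the maximal error probabilities of any test sum to at least $1/2$.
\end{corollary}

Finally, we return to the covariance function $\gamma(t)$.

\begin{theorem}\label{thmcov}
Fix $\beta\in(\max\{1,\beta_-\},2)$ and an integer $t\ge0$, and let $n>t$. Over the models in ${\cal P}_0$ with $\sigma_i=1$ and exponent $\beta$, the minimax rate of estimation of $\gamma(t)$ is $N^{-(\beta-1+\nu)/(\beta+2\nu)}$. It is attained by an estimator which does not use the value of $\beta$.
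\end{theorem}

This exponent exceeds the exponent $(\beta-1)/\beta$ of the sample covariance by $\nu(2-\beta)/(\beta(\beta+2\nu))>0$.

\medskip
\noi{\it Proof of Theorem \ref{thmclt}.} The assumptions imply $m\to\infty$. By Sections 3 and 4.1, $t_l:=\E T(2^lm)=A(2^lm)^{-\beta}(1+o(1))$ with $A\asymp1$. The variables
$$
\zeta_i:=m^{-\beta}\sum_ld_lH_i(2^lm)/t_l
$$
are independent and uniformly bounded, and $\sum_i\E\zeta_i=0$ because $\sum_ld_l=0$. By \eqref{var0} or \eqref{var1}, both $\E|\zeta_i|$ and $\E\zeta_i^2$ are $O(m^{-\beta})$. We claim that
\begin{equation}\label{nondeg}
\liminf_{N\to\infty}\min_{i\le N}m^\beta\E\zeta_i^2>0 .
\end{equation}

Take a minimizing unit for each $N$, and pass to a subsequence along which its scale and $A$ converge. Given $a=\e^{-x/m}$, Lyapunov's theorem shows that the vector $(m^{-1/2}X(1+jm))_{0\le j\le2^{J+2}}$ is asymptotically normal, with the nonsingular covariance matrix $(\e^{-x|j-j'|}/(2x))$. Up to a uniformly small error, $A\zeta_i$ equals $\sum_ld_l2^{l\beta}H_i(2^lm)$. The latter is a fixed bounded continuous function $G$ of $\sigma_i$ times this vector. By \eqref{g} and Fatou's lemma, \eqref{nondeg} follows once we know that $G\not\equiv0$.

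For \eqref{H0}, $G$ tends to $\sum_ld_l2^{l\beta}$ as the first coordinate tends to infinity. This limit is nonzero, since all roots of $\sum_ld_lz^l$ lie in $(0,1]$. For \eqref{H1}, the last coordinate enters only the term $l=J+1$. This term is not identically zero, since $A>0$. It tends to zero as the last coordinate tends to infinity, since $f$ has compact support and $s_\theta\ne0$ for almost all $\theta$. So $G$ is not constant in that coordinate. This proves \eqref{nondeg}.

It follows that $\var\sum_i\zeta_i\sim\sum_i\E\zeta_i^2\asymp Nm^{-\beta}\to\infty$. By boundedness, $\sum_i\zeta_i$ is asymptotically normal and $\sum_i\zeta_i^2/\sum_i\E\zeta_i^2\to_{\rm p}1$. Expanding the logarithms in \eqref{est} and using the last statement of Proposition \ref{extra}, we obtain
$$
\hat\beta_m-\beta=\frac{m^\beta}N\sum_i\zeta_i+O_{\rm p}\Big(\frac{m^\beta}N\Big)+O(m^{-\nu}).
$$
Both remainders are $o_{\rm p}((m^\beta/N)^{1/2})$. Finally, replacing $t_l$ by $T(2^lm)$ in $\zeta_i$ changes $(\sum_i\zeta_i^2)^{1/2}$ by at most $o_{\rm p}(1)\max_l(\sum_iH_i^2(2^lm))^{1/2}=o_{\rm p}((Nm^{-\beta})^{1/2})$. Hence $\widehat{\rm se}_m=(m^\beta/N)(\sum_i\E\zeta_i^2)^{1/2}(1+o_{\rm p}(1))$. \hfill$\Box$

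\medskip
\noi{\it Proof of Corollary \ref{cortest}.} Under the alternative $r(\beta)\le r(2)$, so an error implies $|\hat\beta-\beta|\ge Kr(\beta)$.

Let $\beta\ge2$. We have $r(\beta)\asymp r(2)$ if $\beta-2\le1/\log N$, and also in a panel with fixed effects and $n\le\sqrt{n_1}$. In all other cases $r(\beta)\le n_1^{-\nu/2}=o(\beta-2)$. Thus $r(\beta)\le Cr(2)+o(1)(\beta-2)$ uniformly. An error implies $|\hat\beta-\beta|>\beta-2+Kr(2)$, which is at least $(K/C)r(\beta)$ for large $N$. This proves the first claim. The second is Theorem \ref{thmlow} with $\beta_0=2$. \hfill$\Box$

\medskip
\noi{\it Proof of Theorem \ref{thmcov}.} The stated rate equals $n_*^{1-\beta-\nu}$ and is slower than $N^{-1/2}$. We have $\gamma(0)-\gamma(t)=\E(X(1+t)-X(1))^2/2$. Given $a$, this increment has variance at most $2t$, so its fourth moment is at most $Ct^2$. Hence $\gamma(0)-\gamma(t)$ can be estimated at the rate $N^{-1/2}$, and for the upper bound it is enough to treat $t=0$.

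Put $h^*(z):=z^2h(z)$ and
$$
\tilde\gamma(m):=\frac1N\sum_{i=1}^NY_i^2(1)\big(1-h(Y_i(1)/\sqrt m)\big).
$$
The derivation of the expansion \eqref{mean0} applies to $h^*$, with two changes. First, now $h^*(z)\le\min\{z^2,|z|^p\}$, so the bound on $\partial_\lambda^l\Phi_j$ becomes $Cx^j\min\{x^{-1},x^{-p/2}\}$. This is admissible in Proposition \ref{integ} because $\beta>1$. Second, when $v>1$ we use that ${\cal R}(z^2)=0$ and that $z^2-h^*(z)$ is the cosine transform of a finite signed measure with Gaussian tails. We obtain
$$
\E\tilde\gamma(m)=\gamma(0)-m^{1-\beta}\Big(\sum_{j=0}^JA_j^*m^{-j}+O(m^{-\nu})\Big)
$$
with bounded $A_j^*$. The constants in this proof may depend on $\beta$. Since $z^4(1-h(z))^2\le C\min\{1,z^4\}$ and $\beta<2$, the argument for \eqref{var0} gives $\var\tilde\gamma(m)\le Cm^{2-\beta}/N$.

For $b>1$ define $d_l^*(b)$ by
$$
\sum_ld_l^*(b)z^l=\prod_{j=0}^J\frac{z-2^{1-b-j}}{1-2^{1-b-j}} .
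$$
These weights are smooth in $b$ and sum to 1. For $b=\beta$ they annihilate the terms $(2^lm)^{1-\beta-j}$, $0\le j\le J$. Take $m=\lceil\hat n\rceil$ and $\hat\beta_m$ as in the proof of Theorem \ref{thm0}(ii). From the second half of the units compute $\hat\gamma:=\sum_ld_l^*(\hat\beta_m)\tilde\gamma(2^lm)$, with $\hat\gamma:=0$ if $\hat\beta_m\le1$. Then, uniformly,
$$
\hat\gamma-\gamma(0)=O_{\rm p}\big(m^{1-\beta-\nu}+m^{1-\beta/2}N^{-1/2}+|\hat\beta_m-\beta|\,m^{1-\beta}\big)=O_{\rm p}(n_*^{1-\beta-\nu}).
$$

For the lower bound put $b:=\beta+\nu$ and consider the following densities of $z=1-a$:
$$
g_0(z)=\beta z^{\beta-1},\qquad g_1(z)=g_0(z)\Big\{1+cz^\nu\Big(\frac b{b+1}-n_*z\Big)\1(n_*z\le1)\Big\}.
$$
Both integrate to 1, and both satisfy \eqref{hall} for small $c$. Also $\chi^2(g_1,g_0)\le Cc^2/N$. As $N\to\infty$, the two values of $\gamma(t)$ differ by
$$
\int_0^1\frac{(1-z)^t}{z(2-z)}(g_1-g_0)\d z\sim\frac{c\beta}{2b(b^2-1)}\,n_*^{1-b}.
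$$
The two-point argument in Step 2 of Section 4.3 completes the proof. \hfill$\Box$

\appendix
\section{Appendix}

\noi{\it Proof of Proposition \ref{edge}.} For odd $r$ the polynomial $Q_r$ contains only odd powers of $D$. Since $F$ is even, we may therefore replace $\sum_{j\le J}Q_{2j}$ by $\sum_{r\le R}Q_r$ in the definition of ${\cal R}(F)$.

\smallskip
(i) We use Lindeberg's method. Fix $M$ and let $Z_i$ be i.i.d.\ $N(0,1)$, independent of the $\vep_i$. For a set $I$ of indices, let ${\cal Q}_I$ be the operator $\sum_{r\le R}Q_r(D)$ with $W_k$ replaced by $\sum_{i\in I}w_i^k$. It has order at most $3R$ and bounded coefficients. Put
$$
G_j:={\cal Q}_{(j,M]}F,\qquad u_j:=\E G_j\Big(\sum_{i\le j}w_i\vep_i+\sum_{j<i\le M}w_iZ_i\Big),\qquad0\le j\le M .
$$
By the definition of cumulants, the Taylor expansions in $w_j$ of $\E G_j(z+w_j\vep_j)$ and $\E[{\cal Q}_{\{j\}}G_j](z+w_jZ_j)$ agree up to order $R+2$. The remaining terms involve only derivatives $G_j^{(l)}$ with $R+3\le l\le3R+3$, and these are bounded by $C(1+|z|)^{p-R-3}$. Hence the two expectations differ by at most $C|w_j|^{R+3}(1+|z|)^{p-R-3}$.

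Next, the generating function \eqref{Qr} is multiplicative over disjoint sets of indices. So ${\cal Q}_{\{j\}}{\cal Q}_{(j,M]}-{\cal Q}_{(j-1,M]}$ is the sum of the products of the $r$th term of the first factor and the $r'$th term of the second, over $1\le r,r'\le R$ with $r+r'>R$. It has order at most $6R$ and coefficients $O(w_j^2\omega^{R+1})$.

All the random sums above have bounded $p$th moments, by Rosenthal's inequality. Thus $|u_j-u_{j-1}|\le Cw_j^2\omega^{R+1}$, and $|u_M-u_0|\le C\omega^{R+1}$. The partial sums converge in $L^p$, so letting $M\to\infty$ proves (i).

\smallskip
(ii) Let $\Xi(\zeta)$ be the exponent in \eqref{Qr} with $D$ replaced by $\ii u$, $u\neq0$. Taylor's formula for the logarithm of the characteristic function of $\vep_j$ gives, for small $c_0$,
$$
\E\e^{\ii uS}=\exp\{-u^2/2+\Xi(1)+\varrho\},\qquad|\varrho|\le C\omega^{R+1}|u|^{R+3}\le u^2/8 .
$$
Let $\zeta_0:=2c_0/(|u|\omega)\ge2$. For $|\zeta|\le\zeta_0$ and small $c_0$ we have $|\Xi(\zeta)|\le u^2/8$. Cauchy's estimate then gives $|Q_r(\ii u)|\le\e^{u^2/8}\zeta_0^{-r}$. Hence
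$$
\Big|\E\e^{\ii uS}-\e^{-u^2/2}\sum_{r\le R}Q_r(\ii u)\Big|\le C\omega^{R+1}\big(|u|^{R+1}+|u|^{R+3}\big)\e^{-u^2/4}\le C\omega^{R+1}.
$$
Taking real parts proves (ii). \hfill$\Box$

\medskip
\noi{\it Proof of Proposition \ref{integ}.} By Taylor's formula in $\lambda$ and \eqref{g}, for $\lambda\le1$
$$
\Phi(x,\lambda)g(\lambda)\1(\lambda\le1)=\lambda^{\beta-1}\Big\{\sum_{0\le l<u}\phi_l(x)\lambda^l+O\big(G(x)\lambda^u\big)\Big\},
$$
where $|\phi_l|\le CG$ and $\phi_0(x)=\psi_0\Phi(x,0)$. The same relation holds for $\lambda>1$, since then $\lambda^l\le\lambda^u$. Put $x=m\lambda$ and integrate over $\lambda>0$. \hfill$\Box$

\medskip
\noi{\it Proof of Proposition \ref{extra}.} Since $|\hat\beta_m-\beta|\le\beta_+$, we may assume that $\rho_1$, and hence $\alpha/m$, is small. The function $\log(1+\sum_j\alpha_jz^j)$ is analytic and bounded by 1 for $|z|\le1/(4\alpha)$. For $|z|\le1/m$ it therefore equals a polynomial $\Pi(z)$ of degree at most $J$, up to $O((\alpha/m)^{J+1})$. Consequently $\E T(m')\asymp Am^{-\beta}$ and
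$$
\log\E T(m')=\log A-\beta\log m'+\Pi(1/m')+O(\rho_1).
$$
By \eqref{dl}, this gives $\sum_ld_l\log\E T(2^lm)=\beta+O(\rho_1)$.

Let $\varrho:=\max_l|T(2^lm)/\E T(2^lm)-1|$, so that $\E\varrho^2\le C\rho_2^2$. If $\varrho\le1/2$, then $|\hat\beta_m-\beta|\le C(\rho_1+\varrho)$. If $\varrho>1/2$, the same bound holds because $\hat\beta_m$ is bounded. \hfill$\Box$

\medskip
\noi{\it Proof of Proposition \ref{poly}.} We use the Bernstein--Walsh inequality: a polynomial of degree at most $k$ which is bounded by 1 on $[-1,1]$ is bounded by $(|z|+\sqrt{1+|z|^2})^k\le\e^{k|z|}$ at any complex $z$.

\smallskip
(i) Put $k:=k_0L$ and write $P_L(y)=\sum_{l\le k}p_ly^l$. Applied to the variable $2y-1$, the inequality gives $|P_L|\le7^k$ on the unit circle, so $|p_l|\le7^k$. Next,
$$
(1-yz/2)^{s/2}=\sum_{l\ge0}b_ly^lz^l,\qquad b_l:=\binom{s/2}l(-1/2)^l .
$$
Because $s$ is odd, the binomial coefficients are nonzero and of order $(1+l)^{-1-s/2}$. Thus $c3^{-l}\le|b_l|\le C2^{-l}$. Define a linear functional $\ell$ on polynomials by $\ell(z^l):=p_l/b_l$ for $l\le k$ and $\ell(z^l):=0$ for $l>k$. With ${\sf T}_j$ the Chebyshev polynomials and $M\ge k$, put
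$$
\tau_L(\theta):=\ell({\sf T}_0)+2\sum_{j=1}^M\ell({\sf T}_j)\cos j\theta .
$$
By orthogonality, $\pi^{-1}\int_0^\pi Q(\cos\theta)\tau_L(\theta)\d\theta=\ell(Q)$ whenever $\deg Q\le M$. Cauchy's estimate on $|z|=1/4$ bounds the coefficient of $z^l$ in ${\sf T}_j$, $j\le M$, by $4^l\e^{M/4}$. Hence
$$
\max|\tau_L|\le CM\e^{M/4}84^k .
$$
In the integral in (i), the terms of the series with $l\le M$ contribute exactly $P_L(y)$. The other terms contribute at most $C2^{-M}\max|\tau_L|$. Since $\e^{1/4}<2$, this is at most $\e^{-L}$ if $M=C_2L$ with a large integer $C_2$. For this $M$ we have $\max|\tau_L|\le\e^{C_0L}$.

\smallskip
(ii) Let $b\ge1$ and $\|Q\|:=\max_{[0,1]}|Q|$. By Markov's inequality $\|Q'\|\le2L^2\|Q\|$, we have $|Q|\ge\|Q\|/2$ on a subinterval of $[0,1]$ of length $1/(4L^2)$. Since $y^{b-1}$ is nondecreasing,
$$
\int_0^1|Q(y)|y^{b-1}\d y\ge\frac{\|Q\|}{2b}(4L^2)^{-b}.
$$
For $b<1$, apply the case $b=1$ to $Q{\cal F}_L$, which has degree at most $2L$. By \eqref{fejer}, ${\cal F}_L\ge4/\pi^2$ on $[0,L^{-2}]$ and ${\cal F}_L(y)\le(L^2y)^{b-1}$ on $(0,1]$, which gives the claim. \hfill$\Box$

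\end{document}
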